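# Trapped surfaces in Einstein–Maxwell theory from a short-time estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yu's theorem on the formation of trapped surfaces for the Einstein–Maxwell equations. At a suitable scale, short pulse data are bounded in the ordinary Sobolev space $H^2$ and the region to be constructed is short in both null directions. Existence then follows from one energy estimate. Trapping follows from a conservation law for the mass aspect. We use four angular derivatives of the data and no bound on their null derivatives.

## 1. The theorem

We use the normalisation of Yu [Y]:
$$\mathrm{Ric}_{\alpha\beta}=F_{\alpha\mu}F_\beta{}^\mu-\tfrac14g_{\alpha\beta}F_{\mu\nu}F^{\mu\nu},\qquad dF=d{*}F=0 .$$
Let $u,v$ be optical functions, with outgoing cones $H_u$, incoming cones $\underline H_v$ and spheres $S_{u,v}$. Fix $1<u_*<r_0$. For $v\le0$ the spacetime is Minkowskian, $F=0$, and $S_{u,0}$ is round of radius $r=r_0-u$.

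On $H_0$, where $v$ is affine, we prescribe smooth data $\psi=(\hat\chi,\alpha_F)$ for $0\le v\le\delta$. Here $\hat\chi$ is the shear and $\alpha_F=F(\cdot,\partial_v)$. Put
$$\mathcal M(\theta)=\int_0^\delta|\psi|^2dv,\qquad \mathcal M_*=\frac{2(r_0-1)}{r_0^2}.$$
For a parameter $\varepsilon\in[\delta^{1/2},1]$, we assume that on every $S_{0,v}$
$$\delta^{1/2}\big(\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^2}\big)\le I,\qquad \sum_{k=2}^4\|(\delta^{1/2}\nabla)^k\psi\|_{L^2}\le I\varepsilon. \tag{H$_\varepsilon$}$$

**Theorem.** *There are $C,\delta_0>0$, depending only on $I,r_0,u_*$, such that for $\delta\le\delta_0$ hypothesis $(\mathrm H_\varepsilon)$ implies the following.*

**(a)** *A smooth solution, with its double null foliation, exists for $0\le u\le u_*$, $0\le v\le\delta$. The incoming expansion is negative throughout.*

**(b)** *If $\mathcal M<2(r_0-\delta)/r_0^2$, then $H_0$ contains no trapped surface.*

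**(c)** *If $\mathcal M\ge(1+C\varepsilon)\mathcal M_*$, then $S_{1,\delta}$ is trapped.*

**(d)** *If $\mathcal M\ge(1+C\delta^{3/4})\mathcal M_*$, then there is a smooth trapped sphere $\{v=\delta,\ u=1+h(\theta)\}$ with $|h|\le C\delta^{3/4}$.*

### Relation to Yu's Main Theorem

Yu assumes the Klainerman–Rodnianski ansatz [KR] for $\psi$, which contains $(\mathrm H_1)$. He adds a smallness condition, which is $(\mathrm H_\varepsilon)$ with $\delta\ll\varepsilon\ll1$, and the inequalities
$$(1+C_0\delta^{1/2})\frac{2(r_0-u)}{r_0^2}<\mathcal M<\frac{2(r_0-\delta)}{r_0^2}.\tag{Y}$$
He concludes that $H_0$ has no trapped surface and that one forms at $(u,v)=(1,\delta)$. The value of $u$ in (Y) is not specified, and we cover both possibilities.

- For fixed $u<1$, parts (a)–(c) give his conclusion, with $S_{1,\delta}$ itself trapped.
- For $u=1$, parts (a), (b) and (d) give it for every $C_0>0$, **without the smallness condition**. The trapped sphere is then within $O(\delta^{3/4})$ of $S_{1,\delta}$. Some displacement is necessary: the Appendix gives data satisfying all of Yu's hypotheses with $u=1$ for which $S_{1,\delta}$ is not trapped.

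His two corollaries are the cases $\hat\chi=0$ and $\alpha_F=0$.

There are two misprints in the hypotheses of [Y]. The operator $\nabla$ is missing from the smallness condition, and the angular derivatives of $\psi$ carry an extra factor $\delta^{1/2}$ compared with the ansatz of [KR]. We use the weights of [KR]. The remark after Lemma 1 shows that (a), (b) and (d) also follow directly from the initial bounds on which Yu's proof rests.

### Previous work

Christodoulou [C] proved the vacuum theorem. Klainerman and Rodnianski [KR] allowed large angular derivatives, and Yu added the Maxwell field. Other vacuum proofs are due to Reiterer–Trubowitz [RT], An [A] and Chen–Klainerman [CK]. An and Athanasiou [AA] proved a scale-critical Einstein–Maxwell theorem by curvature estimates, for data without large angular derivatives.

The simplest vacuum argument I know is Carruth's [Ca]. It rescales and applies Rendall's theorem on smooth dependence on parameters. It treats smoothly parametrised families of data, with a fixed margin in (Y). Yu's class is defined by finitely many norms and needs a quantitative estimate.

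### What is new

1. **The scale.** The papers [KR, Y, Ca] use the angular scale $\delta^{1/2}$, at which several components have anomalously large $L^2$ norms. We use $\varepsilon^{-1/2}\delta^{1/4}$. At this scale there are no anomalies, and existence is a short-time $H^2$ problem.
2. **One estimate for both fields.** Gravity and electromagnetism satisfy the same first-order system, and one Grönwall inequality controls both. We do not need the Weyl tensor, the Bel–Robinson tensor, rotation fields, signatures or sharp trace theorems.
3. **The trapping argument.** We integrate one scalar equation along $\underline H_\delta$. Its main error is a divergence, which yields the endpoint statement (d).

Three tools are borrowed. The use of $K$ and $\operatorname{curl}\eta$ as curvature variables is due to Luk and Rodnianski [LR]. The quantities $\mu$ and $\nu$ below are versions of quantities in [C]. Moving a sphere along $\underline H_\delta$ by an elliptic equation is an idea of Klainerman, Luk and Rodnianski [KLR].

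Besides the structure equations and textbook analysis, we use only the following qualitative result.

**Local existence** ([CCT], extending [R, L] to sources). *Smooth Einstein–Maxwell data that satisfy the constraints on two transversally intersecting null hypersurfaces have a smooth development in some future neighbourhood of their union.*

This says nothing about the size of the neighbourhood. Sections 2–4 prove (a)–(c), and Section 5 proves (d).

## 2. Preliminaries

### 2.1 The equations

Write
$$g=-4\Omega^2du\,dv+\gamma_{AB}(d\theta^A-b^Adv)(d\theta^B-b^Bdv),$$
with $\Omega=1$ and $b=0$ on $H_0\cup\underline H_0$. Let $L=\partial_v+b$ and $\underline L=\partial_u$. Let $D,\underline D$ be the corresponding Lie derivatives of tensors on the spheres.

The connection and Gauss curvature of $\gamma$ are $\nabla$ and $K$, and $\mathbf D$ is the spacetime connection. In an oriented orthonormal frame, $\operatorname{curl}\xi=\nabla_1\xi_2-\nabla_2\xi_1$ and $\nabla^\perp=(\nabla_2,-\nabla_1)$. Define
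$$X=\tfrac12D\gamma,\quad \omega=D\log\Omega,\quad \mathbf D_{\underline L}L=2\Omega^2\eta,\quad A=F(\cdot,L),\quad \rho=\frac{F(\underline L,L)}{2\Omega^2},\quad\sigma=F_{12}.$$
*Conjugation* exchanges $L$ and $\underline L$. It defines the underlined quantities and sends $\rho$ to $-\rho$. We have $\eta+\underline\eta=2\nabla\log\Omega$ and $\partial_ub=2\Omega^2(\eta-\underline\eta)$. Set
$$P=(X,A,\omega),\qquad Y=(\eta,\underline\eta,\rho,\sigma),$$
$$B=\operatorname{div}X-\nabla\operatorname{tr}X,\qquad \mu=K-\operatorname{div}\eta,\qquad Q=2|\eta|^2+\rho^2+\sigma^2 .$$

Let $*$ denote a sum of contractions with constant coefficients. The following equations hold, together with their conjugates:
$$D\operatorname{tr}X=2\omega\operatorname{tr}X-|X|^2-|A|^2,\tag{1}$$
$$\underline D\operatorname{tr}X+\operatorname{tr}\underline X\operatorname{tr}X=\Omega^2(Q-2\mu),\tag{2}$$
$$\underline DX_{ab}=\Omega^2(\nabla_a\eta_b+\nabla_b\eta_a-K\gamma_{ab}+Y*Y)+P*\underline P,\tag{3}$$
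$$\underline D\omega=\Omega^2(K+Y*Y)+\tfrac12(\operatorname{tr}X\operatorname{tr}\underline X-X\cdot\underline X),\tag{4}$$
$$D\eta=B+P*Y,\qquad D\underline\eta=2\nabla\omega-D\eta,\tag{5}$$
$$DK+K\operatorname{tr}X=\operatorname{div}B,\tag{6}$$
$$\begin{gathered}\underline DA=\Omega^2(\nabla\rho+\nabla^\perp\sigma+Y*Y)+P*\underline P,\\ D\rho+\rho\operatorname{tr}X=\operatorname{div}A,\qquad D\sigma+\sigma\operatorname{tr}X=-\operatorname{curl}A.\end{gathered}\tag{7}$$

Equations (1)–(5) are the null structure equations, with the Weyl components eliminated by the Gauss and Codazzi equations. See [C, Ch. 1], and [W, §2.1] for the Ricci terms. Equation (6) is the first variation of Gauss curvature, and (7) is Maxwell's system.

Since $(D+\operatorname{tr}X)\operatorname{div}\eta=\operatorname{div}(D\eta-2\hat X\cdot\eta)$, equations (5) and (6) give the conservation law
$$D\mu+\mu\operatorname{tr}X=\operatorname{div}J,\qquad J=P*Y.\tag{8}$$

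### 2.2 The rescaling

Put
$$T=\varepsilon^{1/2}\delta^{1/4},\qquad R=T\delta^{-1/2}.$$
Then $T\le\delta^{1/4}$, $TR=\varepsilon$ and $T\le R^{-1}\le1$. Replace $(u,v,g,F)$ by $(Tu,\,Tv/\delta,\,R^2g,\,RF)$. This preserves $\Omega$ and all the equations.

The pointwise norms of $P$, $Y$ and $\underline P$ are multiplied by $T/R^2$, $1/R$ and $1/T$ respectively. Each $\nabla$ contributes a factor $1/R$, and areas are multiplied by $R^2$.

**We use the rescaled variables unless we say otherwise.** The region becomes $[0,Tu_*]\times[0,T]$. Now $r=r_0-u/T$, and $S_{u,0}$ has radius $Rr$. Write $\|\cdot\|_k$ for the $H^k(S_{u,v})$ norm. Hypothesis $(\mathrm H_\varepsilon)$ gives
$$\|\psi\|_{L^\infty}+\|\nabla\psi\|_0\lesssim R^{-1},\qquad \|\psi\|_j\lesssim T^{2-j}\quad(j=2,3,4).\tag{H$'$}$$

The Minkowskian value of $\underline X$ is $m\gamma$, where $m=-1/(Tr)$. Note that $\partial_um=-m^2$ and $\int|m|\,du\lesssim1$. Put
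$$Z=(\underline X-m\gamma,\underline A,\underline\omega),\qquad z=\operatorname{tr}\underline X-2m,\qquad \Phi=(P,Y),\qquad\underline\Phi=(Z,Y).$$
Then $\underline\Phi=0$ on $\underline H_0$. Suppressing constant coefficients, the equations read
$$\begin{gathered}\underline DP,\ DZ=\Omega^2(\nabla Y+K+Y*Y)+(m+Z)*P,\\ DY=\nabla P+P*Y,\qquad \underline DY=\nabla Z+(m+Z)*Y,\\ D\operatorname{tr}X=P*P,\qquad \underline Dz=(m+Z)*Z.\end{gathered}\tag{9}$$

### 2.3 Calculus on the spheres

Suppose $\gamma$ is uniformly equivalent to a round metric of radius $\gtrsim1$. Put $|f|_*=\|f\|_{L^\infty}+\|f\|_1$. For any tensor $f$, the scalar Sobolev inequalities for $|f|$ and integration by parts give
$$\begin{gathered}\|f\|_{L^4}^2\lesssim\|f\|_0\|f\|_1,\qquad \|f\|_{L^6}^3\lesssim\|f\|_{L^4}^2\|f\|_1,\qquad \|f\|_{L^\infty}^2\lesssim\|f\|_{L^4}\|f\|_{W^{1,4}},\\ \|f\|_j^2\lesssim\|f\|_{j-1}\|f\|_{j+1},\qquad |f|_*^2\lesssim\|f\|_0\|f\|_2.\end{gathered}\tag{10}$$
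It follows that $\|f*f'\|_j\lesssim\|f\|_2\|f'\|_j$ for $j\le2$, and that
$$\|\nabla^if*\nabla^jf'\|_0\lesssim|f|_*\|f'\|_k+|f'|_*\|f\|_k\qquad(i+j\le k).\tag{11}$$

Indeed, (11) is immediate if $ij=0$. Otherwise put $n=i+j-1$ and $t=(i-\frac12)/n$. By (10), $\|\nabla^if\|_{L^4}\lesssim\|\nabla f\|_0^{1-t}\|\nabla f\|_n^{t}$. The same holds for $\nabla^jf'$ with $1-t$ in place of $t$, and Young's inequality gives (11).

This proof also lets $K$ stand in for $\nabla f$ or $\nabla f'$. In that case $\|K\|_0$ and $\|K\|_{k-1}$ replace $|f|_*$ and $\|f\|_k$.

We use two commutation rules. First, $[D,\nabla^j]f=\sum_{i\ge1}\nabla^iX*\nabla^{j-i}f$. Second, exchanging two derivatives in $\nabla^jf$ produces $\sum_i\nabla^iK*\nabla^{j-2-i}f$. Since $\partial_v\int_Sf=\int_S(Df+f\operatorname{tr}X)$ for functions, we have
$$\partial_v\|f\|_j\lesssim\|Df\|_j+\sum_{i+i'\le j}\|\nabla^iX*\nabla^{i'}f\|_0,\tag{12}$$
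and its conjugate. Grönwall's inequality gives the following rule.

**Transport rule.** Let $j\le2$ and $\int\|P\|_2\,dv\lesssim1$. If $Df=P*f+G$, then
$$\|f\|_j\lesssim\|f\|_j\big|_{v=0}+\int\|G\|_j\,dv .$$
The same holds in $u$ for $\underline Df=(m+Z)*f+G$, provided $\int\|Z\|_2\,du\lesssim1$.

### 2.4 The data

For $k\ge2$ define
$$p_k=\|\Phi\|_k+\|K\|_{k-1},\qquad q_k=\|\underline\Phi\|_k+\|K\|_{k-1},$$
$$d_k^2=1+\frac1T\int_0^Tp_k^2(0,v)\,dv+\sup_{H_0}\big(\|z\|_k+\|\underline\mu\|_{k-1}\big)^2 .$$

**Lemma 1.** *We have $d_2\lesssim1$. Also $\|P\|_{L^\infty}+\|\nabla P\|_0\lesssim R^{-1}$ on $H_0$.*

*Proof.* On $H_0$ we have $\omega=0$, and $\operatorname{tr}X=2T/(R^2r_0)$ at $v=0$. The ODE (1) gives $|\operatorname{tr}X|\lesssim T/R^2$. Thus $\gamma$ stays equivalent to a round metric and §2.3 applies.

By (1), (12) and (H$'$), $\partial_v\|\operatorname{tr}X\|_2\lesssim(1+\|\operatorname{tr}X\|_2)^2$. Hence $\|\operatorname{tr}X\|_2\lesssim T\le R^{-1}$, which proves the second claim.

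For $j=3,4$, (11) gives $\partial_v\|\operatorname{tr}X\|_j\lesssim\|P\|_j$. So $\|P\|_j\lesssim T^{2-j}$ for $j=2,3,4$. The linear equations for $DY$ and $DK$, integrated over a length $T$, now give successively
$$\|Y\|_2+\|K\|_1\lesssim1,\qquad \|Y\|_3+\|K\|_2\lesssim T^{-1}.$$
Finally, the conjugate of (2) reads
$$Dz+z\operatorname{tr}X=-2m\operatorname{tr}X+\Omega^2(\underline Q-2\underline\mu).\tag{13}$$
Its right side is $O(T^{-1})$ in $H^2$, so $\|z\|_2\lesssim1$. ∎

**Remark.** Hypothesis $(\mathrm H_\varepsilon)$ is used only through Lemma 1. In terms of Yu's scale-invariant norms of a connection or Maxwell component $f$,
$$\|\nabla^jf\|_0=\delta^{1/2}T^{-j}\|\nabla^jf\|_{L^2_{(sc)}(S)},\qquad \|f\|_{L^\infty}=R^{-1}\|f\|_{L^\infty_{(sc)}}.$$
So for $\varepsilon=1$ the lemma also follows from the Gauss equation and his initial bounds. These are $\mathcal O^{(0)}+\mathcal R^{(0)}+\mathcal F^{(0)}\lesssim\mathcal I_0$, together with the bounds on $\nabla^2\operatorname{tr}\underline\chi$ and $\nabla\underline\mu$ on $S_{0,v}$ that he takes as given in [Y, §2.4.1].

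## 3. Existence

Consider a smooth solution on $[0,U]\times[0,T]$ with $U\le Tu_*$. Put
$$E_k^2(u,v)=d_k^2+\sup_{u'\le u}\frac1T\int_0^vp_k^2(u',v')\,dv'+\sup_{v'\le v}\frac1T\int_0^uq_k^2(u',v')\,du' .$$

**Proposition 2.** *If $T$ is small, depending only on $I,r_0,u_*$, then $E_k\le C_kd_k$ for every $k\ge2$.*

*Proof.* Let
$$a(v)=\sup_u\big(|\Phi|_*+\|K\|_0\big),\qquad \underline a(u)=\sup_v\big(|\underline\Phi|_*+\|K\|_0\big).$$
We assume
$$TE_2^2+\int_0^Ta^2dv+\int_0^U\underline a^2du\le1,\tag{14}$$
prove the estimate, and show that the left side of (14) is $O(T)$. Continuity in $U$ then removes the assumption. We drop the index $k$.

**Step 1: coefficients.** By (14), $\Omega\sim1$ and $\gamma$ changes by a bounded factor along the flow of $L$. So §2.3 applies, and the transport rule gives $\|Y\|_1+\|K\|_0\lesssim1$.

Differentiating $\int|f|^2$ and $\int|f|^4$, and using the $L^6$ bound in (10), we get
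$$\partial_v\big(\|f\|_0^2+\|f\|_{L^4}^2\big)\lesssim\|f\|_1\big(\|Df\|_0+\|X\|_{L^\infty}\|f\|_0\big).$$
Applying this to $f$ and $\nabla f$ gives
$$\sup_v|f|_*^2\lesssim\|f\|_2^2\big|_{v=0}+\int\|f\|_2\big(\|Df\|_1+\|X\|_2\|f\|_1\big)\,dv.\tag{15}$$
The conjugate inequality holds with $T^{-1}+\|Z\|_2$ in place of $\|X\|_2$.

In particular $|Y|_*^2\lesssim\int p_2^2\,dv\le1$. Since $\nabla\Omega^2=\Omega^2(\eta+\underline\eta)$, induction on $k$ with (11) gives $\|\Omega^2Y\|_k\lesssim\|Y\|_k$ and $|\Omega^2Y|_*\lesssim|Y|_*$.

Write $\mathrm{Err}_n$ for any sum of terms $m\nabla^i\Phi$ and $\nabla^i\Phi*\nabla^j\underline\Phi$ with at most $n$ derivatives. Here $\Omega^2Y$ counts as $Y$, and $K$ counts as $\nabla Y$. Then $\nabla\mathrm{Err}_n=\mathrm{Err}_{n+1}$, and by (11)
$$\|\mathrm{Err}_k\|_0\lesssim N:=(T^{-1}+\underline a)\,p+(T^{-1}+a)\,q .$$

**Step 2: transported quantities.** Apply (11) and (12) to the last line of (9), and to (8) and its conjugate. With Cauchy–Schwarz and (14), this gives
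$$\begin{aligned}\|\operatorname{tr}X\|_k+\|\mu\|_{k-1}&\lesssim1+\int_0^vap\,dv'\lesssim E,\\ \|z\|_k+\|\underline\mu\|_{k-1}&\lesssim d+\int_0^u(T^{-1}+\underline a)q\,du'\lesssim E.\end{aligned}\tag{16}$$
Similarly, (6) gives $\partial_v\|K\|_{k-2}\lesssim p+a\|K\|_{k-2}$. Hence $\|K\|_{k-2}\lesssim1+TE$.

**Step 3: energy.** Let $\varsigma=-\operatorname{curl}\eta=\operatorname{curl}\underline\eta$. The Ricci identity gives
$$(\operatorname{div}-\nabla\operatorname{tr})(\nabla_a\eta_b+\nabla_b\eta_a-K\gamma_{ab})=\nabla K+\nabla^\perp\varsigma+2K\eta .$$
So (3), (6) and the curl of (5) yield
$$\begin{gathered}\underline DB=\Omega^2(\nabla K+\nabla^\perp\varsigma)+\mathrm{Err}_1,\\ DK=\operatorname{div}B+\mathrm{Err}_1,\qquad D\varsigma=-\operatorname{curl}B+\mathrm{Err}_1.\end{gathered}\tag{17}$$
This has the form of Maxwell's system (7), with $(B,K,\varsigma)$ in place of $(A,\rho,\sigma)$.

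Let $(W,f,f')$ be either $\nabla^j(A,\rho,\sigma)$ with $j\le k$, or $\nabla^j(B,K,\varsigma)$ with $j\le k-1$. By the commutation rules, up to terms that are $O(N)$ in $L^2$,
$$\underline DW=\Omega^2(\nabla f+\nabla^\perp f'),\qquad Df=\operatorname{div}W,\qquad Df'=-\operatorname{curl}W .$$
The $j$ extra indices are spectators. Multiply these equations by $\Omega^{-2}W$, $f$ and $f'$, add, and integrate over the sphere. The right sides sum to a divergence. Derivatives of $\Omega$ and $\gamma$ contribute at most $C(T^{-1}+\underline a)p^2+Caq^2$. Therefore
$$\partial_u\int_S\Omega^{-2}|W|^2+\partial_v\int_S\big(|f|^2+|f'|^2\big)\lesssim(p+q)N .$$

Next let $\nu=\Delta\omega-\operatorname{div}B$. In $\underline D\nu$, the terms $\Omega^2\Delta K$ coming from (4) and (17) cancel, so $\underline D\nu=\mathrm{Err}_2$. Together with (9), this gives
$$\partial_u\big(\|\nu\|_{k-2}^2+\|\Phi\|_0^2\big)\lesssim pN .$$

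The conjugate inequalities hold in the same way. Put
$$e=\|\Phi\|_0+\|(A,\rho,\sigma)\|_k+\|(B,K,\varsigma)\|_{k-1}+\|\nu\|_{k-2},$$
and let $\underline e$ be its conjugate. Integrate all the inequalities over $[0,u]\times[0,v]$ and use $p+q\le TN$. We obtain
$$\frac1T\int_0^ve^2dv'+\frac1T\int_0^u\underline e^2du'\lesssim d^2+\iint N^2.\tag{18}$$

**Step 4: recovering $X,\eta,\underline\eta,\omega$.** For any tensor $\xi$, with div and curl acting on the last index, integration by parts gives
$$\|\nabla\xi\|_0^2=\|\operatorname{div}\xi\|_0^2+\|\operatorname{curl}\xi\|_0^2+\int_SK*\xi*\xi .$$
The last term is $O(\|\xi\|_0\|\xi\|_1)$. Take $\xi=\nabla^{k-1}f$ with $f\in\{X,\eta,\underline\eta,\omega\}$. The divergences are given by
$$\operatorname{div}X=B+\nabla\operatorname{tr}X,\quad \operatorname{div}\eta=K-\mu,\quad\operatorname{div}\underline\eta=K-\underline\mu,\quad\Delta\omega=\nu+\operatorname{div}B .$$
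The curls of $X,\eta,\underline\eta,\nabla\omega$ are, respectively, a rotation of $B$, $-\varsigma$, $\varsigma$ and $0$. Commuting derivatives and using (11) and (16), we get
$$\|f\|_k\lesssim e+E+\|f\|_{k-1}+|f|_*\|K\|_{k-2}.$$
By Step 2 the last term is $\lesssim|f|_*+TaE$. We absorb $\|f\|_{k-1}+|f|_*$ by interpolation between $\|f\|_k$ and $\|f\|_0\le e$. The conjugate argument is the same, so
$$p\lesssim e+(1+Ta)E,\qquad q\lesssim\underline e+(1+T\underline a)E.\tag{19}$$

**Step 5: conclusion.** Let $w=T(T^{-1}+a)^2$ and $\underline w=T(T^{-1}+\underline a)^2$. By (14), their integrals are bounded. By the definition of $N$,
$$\iint N^2\lesssim \mathcal G:=\int_0^u\underline w(u')E^2(u',v)\,du'+\int_0^vw(v')E^2(u,v')\,dv' .$$
So (18) and (19) give $E^2\lesssim d^2+\mathcal G$. Multiply by $\exp(-n\int_0^u\underline w-n\int_0^vw)$, with $n$ a large constant, and take the supremum. The term $\mathcal G$ is absorbed. Hence $E\lesssim d$ and $\iint N^2\lesssim d^2$.

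Now take $k=2$. By (9), $\|\underline D\Phi\|_1+\|D\underline\Phi\|_1\lesssim N$. Apply (15) to $\underline\Phi$ and its conjugate to $\Phi$:
$$\int a^2dv+\int\underline a^2du\lesssim Td_2^2+\iint(p+q)N\lesssim Td_2^2 .$$
Since $d_2\lesssim1$, the left side of (14) is $O(T)$. ∎

**Proof of (a).** Let $[0,U)\times[0,T]$, with $U\le Tu_*$, be the maximal slab of smooth existence. Local existence gives $U>0$. The data are smooth, so every $d_k$ is finite. In this continuation argument, constants may depend on $\delta$.

For $k\ge3$, (9) gives $\partial_u\|\Phi\|_{k-1}\le C(1+q_k)(1+\|\Phi\|_{k-1})$, and similarly for $\underline\Phi$ in $v$. By Proposition 2, all covariant angular derivatives of $\Phi$ and $\underline\Phi$ are bounded. Integrating the $\partial_u$ equations for $\gamma$, its Christoffel symbols, $\Omega$ and $b$ then bounds all coordinate $\theta$-derivatives.

For derivatives containing $n$ factors $\partial_u$ or $\partial_v$, use induction on $n$. The equations express them through quantities already bounded, except for $\partial_v^nP$, $\partial_v^nb$, $\partial_u^nZ$ and their $\theta$-derivatives. These solve linear transport equations with bounded coefficients and smooth data. So the solution extends smoothly to $u=U$.

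If $U<Tu_*$, apply local existence to $H_U\cup\underline H_0$. By compactness, the solution and its foliation extend to a larger slab. The junction is smooth, because the same transport equations determine all $u$-derivatives on $H_U$ from $\underline H_0$. This contradicts maximality.

Finally, (16) gives $|z|\lesssim1$ uniformly in $\delta$. So $\operatorname{tr}\underline X=-2/(Tr)+z<0$. ∎

## 4. Trapping

In the **original** variables, define $\Lambda$ on $\underline H_\delta$ by
$$r^2\operatorname{tr}X(u,\delta,\theta)=r_0^2\operatorname{tr}X(0,\delta,\theta)-2u+\Lambda(u,\theta).$$

**Proposition 3.** $|\Lambda|\lesssim\varepsilon$.

*Proof.* We work in the rescaled variables. From now on put $p=1+p_2(u,v)+p_2(0,v)$ and $q=1+q_2$. Thus $\int p^2dv+\int q^2du\lesssim T$. The transport rule gives
$$\|Y\|_1+\|\log\Omega\|_2\lesssim T,\qquad \|K\|_0\lesssim R^{-1}.$$

*The pulse keeps its size.* By (9), $\underline DP=(m+Z)*P+G$ with $\|G\|_0\lesssim R^{-1}$. Let $\Psi$ solve the same linear equation without $G$, with $\Psi=P$ on $H_0$. Integration along the generators and Lemma 1 give $|\Psi|\lesssim R^{-1}$. Since $\underline D\nabla\Psi=(m+Z)*\nabla\Psi+\nabla Z*\Psi$, the transport rule gives
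$$\|\nabla\Psi\|_0\lesssim R^{-1},\qquad\|\Psi\|_2\lesssim p,\qquad\|P-\Psi\|_0\lesssim T/R\le R^{-2}.$$
By (10), $|P-\Psi|_*\lesssim p/R$. Hence
$$\|P\|_{L^\infty}+\|\nabla P\|_0\lesssim p/R,\qquad \|\nabla P\|_{L^4}\lesssim pR^{-1/2}.\tag{20}$$
In particular $\|P*P\|_2\lesssim p^2/R$. Integrating (9) in $v$ and using (10), we obtain
$$\|Y\|_0+\|\operatorname{tr}X\|_2\lesssim T/R,\qquad \|Y\|_{L^4}\lesssim TR^{-1/2}.\tag{21}$$

In (13) and in the conjugate of (4), the coefficient $m$ multiplies only $\operatorname{tr}X$, and $\|m\operatorname{tr}X\|_0\lesssim1$. So $\|z\|_0\lesssim T$ and $\|D\underline\omega\|_0\lesssim pq$. Integrating the last bound in $v$ and then in $u$ gives $\|\log\Omega\|_0\lesssim T^2$.

*The mass aspect is almost conserved.* The function $\check\mu=\mu-(Rr)^{-2}$ vanishes at $v=0$. By (8),
$$D\check\mu+\check\mu\operatorname{tr}X=\operatorname{div}J-(Rr)^{-2}\operatorname{tr}X.\tag{22}$$
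By (20) and (21),
$$\|\nabla J\|_0\lesssim\|P\|_{L^\infty}\|\nabla Y\|_0+\|\nabla P\|_{L^4}\|Y\|_{L^4}\lesssim pT/R .$$
Thus $\|\check\mu\|_0\lesssim T^2/R$. Also $\|Q\|_0\lesssim T^2/R$ by (21).

*Integration along the last cone.* On $v=T$, the rescaled form of $\Lambda$ is
$$\Lambda'=TR^{-2}\Lambda=r^2\operatorname{tr}X-r_0^2\operatorname{tr}X|_{u=0}+2u/R^2 .$$
Since $\partial_ur=mr$, equation (2) gives
$$\partial_u\Lambda'=r^2\Omega^2(Q-2\check\mu)-2R^{-2}(\Omega^2-1)-r^2z\operatorname{tr}X.\tag{23}$$
In $L^2$, the first term is $O(T^2/R)$ and the other two are $O(T^2/R^2)$. So $\|\Lambda'\|_0\lesssim T^3/R$.

Each of the three terms defining $\Lambda'$ is $O(T/R)$ in $H^2$. For the first this is (21). For the second it follows from (21) and the transport rule. The third is a constant of size $T/R^2$ on a sphere of area $O(R^2)$.

By (10), $|\Lambda'|\lesssim T^2/R$. That is, $|\Lambda|\lesssim TR=\varepsilon$. ∎

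**Proof of (b) and (c).** Return to the original variables. On $H_0$,
$$\partial_v\operatorname{tr}X=-\tfrac12(\operatorname{tr}X)^2-|\psi|^2,\qquad \operatorname{tr}X|_{v=0}=2/r_0 .$$
As long as $\operatorname{tr}X\ge0$, it is at most $2/r_0$, and hence at least $2/r_0-2\delta/r_0^2-\mathcal M$. Under the hypothesis of (b), it therefore stays positive. It is the outgoing expansion of every spacelike surface in $H_0$, so (b) follows.

The same equation gives $\operatorname{tr}X(0,\delta,\theta)\le2/r_0-\mathcal M$. Hence
$$r^2\operatorname{tr}X(u,\delta,\theta)\le r_0^2(\mathcal M_*-\mathcal M)-2(u-1)+\Lambda(u,\theta).\tag{24}$$
At $u=1$ the right side is negative under the hypothesis of (c), by Proposition 3. The incoming expansion is negative by (a). ∎

## 5. The endpoint: proof of (d)

The function $\Lambda$ is much smaller in a negative Sobolev norm than it is pointwise. So it can be cancelled by a small displacement of the sphere.

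In this section we use the **original** variables. Norms are taken on the unit sphere $(\mathbb S^2,\mathring\gamma)$, and $\kappa$ is the area density of $\gamma$ relative to $\mathring\gamma$.

**A weak estimate.** The rescaled bound $\int\|P\|_{L^\infty}dv+\int\|Z\|_{L^\infty}du\lesssim T$ gives $\gamma=r^2(\mathring\gamma+O(T))$ and $\Omega=1+O(T)$. Estimates (16), (20) and (21) become
$$|\operatorname{tr}\underline X|+\|\operatorname{tr}X\|_{L^2}\lesssim1,\qquad \|Y\|_{L^2}+\int_0^\delta\|P\|_{L^\infty}dv\lesssim\delta^{1/2},\qquad \|Y\|_{L^4}\lesssim T .$$
Integrating the equation for $\underline DY$ in (9) also gives $\|\sup_u|Y|\|_{L^2}\lesssim T$. Since $T^2\le\delta^{1/2}$, equation (23) becomes
$$\partial_u\Lambda=\kappa(Q-2\check\mu)+O_{L^2}(T\delta^{1/2}),\qquad\|\partial_u\Lambda\|_{L^2}\lesssim T^2.\tag{25}$$

Extend a function $\varphi$ on $S_{u,\delta}$ to $H_u$ by $D\varphi=0$. Then $D\nabla\varphi=0$, so its first-order Sobolev norms on the spheres of $H_u$ are comparable. By (22),
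$$\partial_v\int_S\check\mu\varphi=-\int_S\big(J\cdot\nabla\varphi+r^{-2}\varphi\operatorname{tr}X\big).$$
Since $J=P*Y$, Hölder's inequality gives
$$\Big|\int_{S_{u,\delta}}\check\mu\varphi\Big|\lesssim\min\big(\delta\|\varphi\|_{W^{1,2}},\ T\delta^{1/2}\|\varphi\|_{W^{1,4/3}}\big).\tag{26}$$

Let $W^{-1,4}$ be the dual of $W^{1,4/3}$. It contains $L^{4/3}$, and $\|Q\|_{L^{4/3}}\lesssim\|Y\|_{L^2}\|Y\|_{L^4}\lesssim T\delta^{1/2}$. So (25) and (26) give
$$\|\Lambda(1,\cdot)\|_{W^{-1,4}}\lesssim T\delta^{1/2}\le\delta^{3/4}.\tag{27}$$

**The expansion of a graph.** Let $\Sigma=\{v=\delta,\ u=1+h(\theta)\}$. If $e_a$ is an orthonormal frame for $\gamma$, then $e_a+(\nabla_ah)\underline L$ is an orthonormal frame for $\Sigma$. An outgoing null normal is
$$L+2\Omega^2\nabla^\Sigma h-\Omega^2|\nabla h|^2\underline L .$$
Take its tangential divergence, using $\mathbf D_aL=X_{ab}e_b+\underline\eta_aL$ and $\mathbf D_{\underline L}L=2\Omega^2\eta$. The outgoing expansion is
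$$\Theta=\operatorname{tr}X+2\operatorname{div}_\Sigma(\Omega^2\nabla^\Sigma h)+2\Omega^2(\eta-\underline\eta)\cdot\nabla h-\Omega^2\operatorname{tr}\underline X\,|\nabla h|^2 .$$
With all coefficients evaluated at $u=1+h(\theta)$, put
$$\Gamma_h=\kappa\Omega^2\gamma^{-1},\qquad G_h=\kappa\big(r^{-2}\Lambda+2\Omega^2(\eta-\underline\eta)\cdot\nabla h-\Omega^2\operatorname{tr}\underline X\,|\nabla h|^2\big).$$
By (24),
$$\kappa\Theta\le2\operatorname{div}_{\mathring\gamma}(\Gamma_h\,dh)+G_h+\kappa r^{-2}\big(r_0^2(\mathcal M_*-\mathcal M)-2h\big).\tag{28}$$

**Choice of $h$.** Let $s=n\delta^{3/4}$, with $n$ a large constant. Let $\mathcal K$ be the set of functions of mean zero with $\|h\|_{W^{1,4}}\le s$.

For $h\in\mathcal K$ we have $|h|\lesssim s$ and $\Gamma_h=\mathring\gamma^{-1}+O(T)$. By (25), the term $\kappa r^{-2}\Lambda$ in $G_h$ differs from $\Lambda(1,\cdot)$ by $O((T+s)T^2)$ in $L^2$. The other two terms are $O(Ts+s^2)$ in $L^{4/3}$. With (27), this gives
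$$\|G_h\|_{W^{-1,4}}\lesssim\delta^{3/4}+Ts+s^2 .$$

On functions of mean zero, the round Laplacian is an isomorphism $W^{1,4}\to W^{-1,4}$. By a Neumann series, so is $\operatorname{div}_{\mathring\gamma}(\Gamma_h\,d\,\cdot)$, with uniformly bounded inverse. Let $\overline{G_h}$ be the mean of $G_h$, and define $\tilde h$ of mean zero by
$$2\operatorname{div}_{\mathring\gamma}(\Gamma_h\,d\tilde h)+G_h=\overline{G_h}.$$
For $n$ large and then $\delta$ small, $h\mapsto\tilde h$ maps $\mathcal K$ continuously into itself. The map is compact, because $G_h$ is bounded in $L^2$ for fixed $\delta$, and the embeddings $W^{1,4}\subset C^0$ and $L^2\subset W^{-1,4}$ are compact.

Schauder's theorem gives a fixed point $h$. Elliptic regularity places $h$ in $W^{1,t}$ for all finite $t$, then in $C^{1,\alpha}$, and then in $C^\infty$.

For this $h$ we have $|\overline{G_h}|+|h|\lesssim\delta^{3/4}$. So (28) gives
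$$\Theta\le r_0^2r^{-2}(\mathcal M_*-\mathcal M)+O(\delta^{3/4}),$$
which is negative under the hypothesis of (d). The incoming expansion of $\Sigma$ is $\operatorname{tr}\underline X<0$. This completes the proof of the Theorem. ∎

## Appendix. At the endpoint the sphere must move

This appendix is not used in the proof of the Theorem.

**Proposition 4.** *Fix $C_0$. For all small $\delta$ there are vacuum data satisfying the ansatz of [KR] uniformly, $(\mathrm H_\varepsilon)$ with $\varepsilon=\delta^{1/6}$, and (Y) with $u=1$, for which $S_{1,\delta}$ is not trapped.*

*Proof.* Choose a smooth trace-free symmetric tensor $\Xi_0(t,\theta)$ on $\mathbb S^2$, vanishing for $t\le0$, with $\int_0^1|\partial_t\Xi_0|^2dt>0$ everywhere and $\Xi_0(1,\theta_0)\ne0$ at some point $\theta_0$. Multiplying by a function of $\theta$, arrange that the integral equals $\mathcal M_*$.

Let $f$ be a fixed nonzero bump function, rescaled to the disc $\mathcal B$ of radius $\delta^{1/3}$ about $\theta_0$. Thus $\|\nabla f\|_{L^2}\sim1$. On $H_0$ set
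$$\Xi=(1+n\delta^{1/2})(\cos f\;\Xi_0+\sin f\;{}^\star\Xi_0),\qquad \gamma=\phi^2\exp\big(2\delta^{1/2}\Xi(v/\delta,\theta)\big).$$
Here $\star$ is the Hodge dual on $\mathbb S^2$, and $\phi=r_0+O(\delta)$ is determined by (1).

As an endomorphism, $\hat\chi=\delta^{-1/2}\partial_t\Xi+O(1)$. Hence $\mathcal M=(1+2n\delta^{1/2}+O(\delta^{1/2}))\mathcal M_*$, and (Y) holds for a large fixed $n$.

An angular derivative costs $O(\delta^{-1/3})$ on $\mathcal B$ and $O(1)$ elsewhere. So $\|(\delta^{1/2}\nabla)^k\hat\chi\|_{L^2}\lesssim\delta^{(k-1)/6}$ for $k\ge1$. Applying $\delta\partial_v$ does not change the bounds. The data therefore satisfy the stated hypotheses, with $T=\delta^{1/3}$.

Integrating (5) on $H_0$ gives
$$\eta(0,\delta)=\delta^{1/2}\operatorname{div}_{\mathring\gamma}\Xi(1,\cdot)+O_{L^2}(\delta).$$
On $\mathcal B$ the divergence has length $2^{-1/2}|\nabla f||\Xi|+O(1)$. So $\|\eta(0,\delta)\|_{L^2(\mathcal B)}\gtrsim\delta^{1/2}$.

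This lower bound persists on a fixed interval of $u$. In rescaled variables, (9), (20) and (21) give
$$\|\nabla Z\|_0\lesssim R^{-1}+\int pq\,dv,\qquad \|\underline DY\|_0\lesssim\|\nabla Z\|_0+(1+Tq)/R .$$
Integrating in $u$ and returning to the original variables, we get $\|\eta(u,\delta)-\eta(0,\delta)\|_{L^2}\lesssim\delta^{1/2}(u+\varepsilon)$. Therefore $\int_0^1\!\int_{\mathcal B}\kappa Q\,du\ge c\delta$ on $\underline H_\delta$, for some fixed $c>0$.

Let $0\le\varphi\le1$ be the logarithmic cutoff that equals $1$ on $\mathcal B$ and vanishes outside radius $\delta^{3/10}$. Then $\|\varphi\|_{W^{1,2}}\to0$ as $\delta\to0$. By (1), $r_0^2\operatorname{tr}X(0,\delta,\cdot)-2=O(\delta^{1/2})$. So (25) and (26) give
$$\int_{\mathbb S^2}\varphi\,r^2\operatorname{tr}X(1,\delta,\cdot)\ge c\delta-C\big(\delta^{1/2+3/5}+\delta\|\varphi\|_{W^{1,2}}+\delta^{5/6+3/10}\big)>0$$
for small $\delta$. The outgoing expansion of $S_{1,\delta}$ is thus positive somewhere. ∎
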